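\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PartF}{\mathcal{Z}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{Decomposition of global $N$-SLE for $\kappa\in(4,8)$\\ with an arbitrary link pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

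\begin{abstract}
Feng, Liu and Wu decomposed global 2-$\SLE_\kappa$, $\kappa\in(4,8)$, into a random hitting point and $\SLE_\kappa(\rho)$ processes. We extend the decomposition to every number of curves and every link pattern. We find the joint law of the hitting points on the two boundary arcs next to any marked point, and the conditional law of the curve ending at that point. Both are Coulomb gas integrals over the real line, weighted by an explicit product of $q$-integers. The total mass gives a formula for every pure partition function. The weight can be negative, and we determine the patterns for which a nonnegative weight exists. We also find the constant in the asymptotics of the probability that the curves of global 2-$\SLE_\kappa$ are disjoint, and of the probability of two disjoint open crossings in the critical FK-Ising model.
\end{abstract}

\tableofcontents

\section{Introduction}
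Schramm-Loewner evolution (SLE) \cite{Sch} describes one interface of a critical planar model. When the boundary condition changes $2N$ times there are $N$ interfaces. Given the way they pair the marked points, they are described by global $N$-$\SLE_\kappa$. For $\kappa\in(4,8)$ these curves touch the boundary, and it is natural to ask where. For $N=2$, Feng, Liu and Wu \cite[Theorem~1.2]{FLW} showed that one hitting point has an explicit density, and that the curves are $\SLE_\kappa(2,2,-4)$ and $\SLE_\kappa(2,-4)$ processes once this point is given. In Theorem~\ref{thm::main} we treat all $N$ and all link patterns. In Theorem~\ref{thm::disjoint} we turn the up-to-constants estimates of \cite[Propositions~1.4 and~1.5]{FLW} into exact asymptotics.

Throughout, $\kappa\in(4,8)$ and
\[
a=\frac4\kappa\in\Big(\frac12,1\Big),\qquad h=\frac{6-\kappa}{2\kappa},\qquad
C_\kappa=\frac{\Gamma(1-a)\Gamma(2a-1)}{\Gamma(a)},\qquad [m]=\frac{\sin(m\pi a)}{\sin(\pi a)}.
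\]

\subsection{Global $N$-SLE}
A link pattern is a non-crossing partition of $2N$ boundary points of a simply connected domain into pairs.

\begin{definition}
A global $N$-$\SLE_\kappa$ with link pattern $\alpha$ is a random family of non-crossing curves joining the pairs of $\alpha$ such that each curve, given the others, is a chordal $\SLE_\kappa$ in the complementary component containing its endpoints.
\end{definition}

For $\kappa\in(4,8)$ it exists and is unique, see \cite{Wu,Zha24,AHSY,FLPW,AMY}. We write $\PP_\alpha$ for its law and $\PartF_\alpha$ for its pure partition function.

We work in the upper half-plane $\HH$ with marked points $y=(y_1<\dots<y_n)$. A \emph{pattern} $\alpha$ is a link pattern of $y_1,\dots,y_n$ if $n=2K$, and of $y_1,\dots,y_n,\infty$ if $n=2K+1$. In the odd case, the point paired with $\infty$ is the \emph{root}, and the word \emph{link} refers only to the other $K$ pairs. Sending any one marked point of a polygon to $\infty$ gives the odd case with $K=N-1$. The even case arises in the components that a curve cuts out.

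\subsection{Decomposition of global $N$-SLE for $\kappa\in(4,8)$}
Fix a \emph{cut}: an unmarked real point that does not lie between the endpoints of a link. The links on its right are \emph{right links} and the others are \emph{left links}. The first marked point $w=y_{i_0}$ to the right of the cut is the \emph{seed}. It is the root or the left endpoint of an outermost link. The main example is the cut immediately to the left of the root.

\paragraph{The weight.}
Attach a real variable $u_\ell$ to each link $\ell$. For a right link $\ell=\{i<j\}$ we require
\[
u_\ell>y_j,\qquad u_\ell>u_{\ell'}\quad\text{for every $\ell'$ nested inside $\ell$}.
\]
A marked point $y_k$ to the right of the cut is \emph{open at $x$} if $y_k<x$ and either $y_k$ is the root or the variable of its link is at least $x$. Set
\[
m_\ell(u)=1+\#\{k>j: y_k\text{ is open at }u_\ell\}.
\]
On the left of the cut we use the mirror images of these definitions. Let $D_\alpha\subset\R^K$ be the set of $u=(u_\ell)$ satisfying all the requirements, and put
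\begin{equation}\label{eqn::cf}
c_\alpha(u)=\prod_\ell[m_\ell(u)],\qquad
f(y;u)=\prod_{i<j}(y_j-y_i)^{a/2}\prod_{j,\ell}|u_\ell-y_j|^{-a}\prod_{\{\ell,\ell'\}}|u_\ell-u_{\ell'}|^{2a}.
\end{equation}
For example, take the root $y_1$ and right links $\{2,3\},\{4,5\}$. Then $c_\alpha$ equals $1,[2],[3],1$ when $u_{\{2,3\}}$ lies in $(y_3,y_4)$, $(y_4,y_5)$, $(y_5,u_{\{4,5\}})$, $(u_{\{4,5\}},\infty)$ respectively. Note that $[2]=2\cos(4\pi/\kappa)<0$.

\paragraph{The hitting points.}
An outermost link is \emph{exposed on the right} if it lies to the right of the cut and of the root (if there is one). For such a link $\ell$, consider $\ell$ together with the exposed links to its right. Let $R_\ell$ be the rightmost real point visited by their curves, and let $r_\ell(u)$ be the largest of their variables. Links exposed on the left, and their $R_\ell$ and $r_\ell$, are defined by reflection. Write $R=(R_\ell)$ and $r(u)=(r_\ell(u))$. The vector $R$ records which exposed curves visit the unbounded arc on their side, $(y_n,\infty)$ or $(-\infty,y_1)$, and the farthest point that each of them visits there.

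Let $\eta$ be the curve starting from the seed, and let $\tau$ be the first time it hits $(-\infty,y_{i_0-1}]\cup[y_{i_0+1},\infty)$, where $y_0=-\infty$ and $y_{n+1}=\infty$. Let $\PP^u$ be the law of $\SLE_\kappa(\rho)$ from $w$ to $\infty$ with weight $2$ at every other $y_j$ and weight $-4$ at every $u_\ell$.

\begin{theorem}\label{thm::main}
Fix $\kappa\in(4,8)$, a pattern $\alpha$ and a cut. For all bounded measurable $F$ and $G$,
\begin{equation}\label{eqn::main}
\PartF_\alpha(y)\,\E_\alpha\big[F(\eta[0,\tau])\,G(R)\big]
=C_\kappa^{-K}\int_{D_\alpha}c_\alpha(u)f(y;u)\,\E^u\big[F(\eta[0,\tau])\big]\,G(r(u))\,\ud u,
\end{equation}
and the integral converges absolutely. If the seed is the root, \eqref{eqn::main} also holds with the whole curve $\eta$ in place of $\eta[0,\tau]$.
\end{theorem}

Given $\eta[0,\tau]$, what remains is a pair of independent global SLEs with fewer marked points (Lemma~\ref{lem::cascade}). The theorem can therefore be iterated until all the curves are described. The cases $n=3$ and $n=2$ together are \cite[Theorem~1.2]{FLW}. Taking $F=G=1$ gives the following formula, with no exceptional values of $\kappa$.

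\begin{corollary}\label{cor::PPF}
For every $\kappa\in(4,8)$, every pattern and every cut, $\PartF_\alpha(y)=C_\kappa^{-K}\int_{D_\alpha}c_\alpha(u)f(y;u)\,\ud u$.
\end{corollary}

\begin{corollary}\label{cor::hitting}
Let $n$ be odd and place the cut immediately to the left of the root.
\begin{enumerate}
\item Suppose that $y_n$ belongs to a link $\ell_*$, and let $U$ be the rightmost real point of its curve. Then $U$ has density $\varrho(y;v)/\PartF_\alpha(y)$ on $(y_n,\infty)$, where $\varrho(y;v)$ is the integral of $C_\kappa^{-K}c_\alpha f$ over the other variables at $u_{\ell_*}=v$. Given $U=v$, the curve from the root is, before $\tau$, the Loewner chain associated with the partition function $\varrho(y;v)$.
\item Suppose that every link joins two neighbouring points. On the event that the curve of every link visits the unbounded arc on its side, the $K$ hitting points have density $f(y;u)/(C_\kappa^K\PartF_\alpha(y))$, with outer points belonging to links nearer to the root. Given them, the curve from the root has law $\PP^u$.
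\end{enumerate}
\end{corollary}

The density in the second item is that of a $\beta$-ensemble with $\beta=8/\kappa$. For the rainbow pattern with $N=3$, rooted at the middle curve, the event in that item has probability one. The middle curve is then an $\SLE_\kappa(-4,2,2;2,2,-4)$ given the two hitting points.

One would like a nonnegative weight for every pattern, so that \eqref{eqn::main} is a mixture of probability measures. This is impossible. The condition on partial sums below says that $\PP^u$ never reaches its continuation threshold.

\begin{proposition}\label{prop::signs}
Let $n=2K+1$. Consider functions $c\ge0$ of the relative order of $y_1,\dots,y_n,u_1,\dots,u_K$ that vanish unless all partial sums of the weights $2$ and $-4$, taken outwards from the root on either side, are nonnegative. There is such a function with $\PartF_\alpha(y)=\int_{\R^K}c\,f(y;u)\,\ud u$ for all $y$ if and only if $\alpha$ has at most one link on each side of the root.
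\end{proposition}

Coulomb gas contour integrals for multiple SLE were developed in \cite{Dub06,FK,KP}. The reading of a screening variable as a hitting point is due to \cite{FLW}. The closest later work is \cite{FLPW}. There, auxiliary positive mixtures of $\SLE_\kappa(\rho)$ with weights $2$ and $-4$ enter the construction of global $N$-$\SLE_\kappa$, and the $\PartF_\alpha$ are related to contour integrals through the meander matrix. The positive special cases above are close in spirit to that construction. Series for $\PartF_\alpha$ with $N=3$ are given in \cite{Zha26}, and $\beta$-Jacobi ensembles appear in \cite{Liu} as hitting points of a different system of curves. To our knowledge, the law of the hitting points for general link patterns and the product weight $c_\alpha$ are new.

\subsection{Disjoint curves and the FK-Ising model}
Let $p_\kappa(s)$ be the probability that the two curves of the global 2-$\SLE_\kappa$ joining $0$ to $\infty$ and $s$ to $1$ are disjoint, where $0<s<1$. As in \cite{FLW}, let $L$ be $\pi$ times the extremal distance between $(0,s)$ and $(1,\infty)$. Then $s\sim16e^{-L}$ as $L\to\infty$, where $\sim$ means that the ratio tends to one. Let $p^{(2)}_{\mathrm{FK}}(L)$ be the scaling limit of the probability of two disjoint open crossings between the wired arcs of a quad with this value of $L$, in the critical FK-Ising model. The two wired arcs are not wired to each other. The limit exists by \cite[Proposition~1.5]{FLW}.

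\begin{theorem}\label{thm::disjoint}
For $\kappa\in(4,8)$, as $s\to0$,
\[
p_\kappa(s)\sim A_\kappa\,s^{2-8/\kappa},\qquad
A_\kappa=\frac{(2a-1)\,\Gamma(2a)^2}{\Gamma(a)\Gamma(1+a)\Gamma(2-a)\Gamma(3a-1)}.
\]
Consequently, $p^{(2)}_{\mathrm{FK}}(L)\sim\frac{32}{3\pi}e^{-L}$ as $L\to\infty$.
\end{theorem}

The exponents are those of \cite{FLW}; the convergence and the constants are new. We do not obtain a formula for $p_\kappa(s)$ at fixed $s$, nor the joint law of hitting points on all boundary arcs at once.

\paragraph{Outline and strategy.}
Section~\ref{sec::pre} collects preliminaries. We prove Theorem~\ref{thm::main} by induction on $n$, comparing the two sides of \eqref{eqn::main} at time $\tau$. Section~\ref{sec::landing} finds where $\eta$ can be at that time under $\PP^u$. Unlike in the case $N=2$, it may jump over its own variable and land at a place that is forbidden for the global SLE. Section~\ref{sec::cancel} proves an identity showing that the weight $c_\alpha$ cancels all such landings. Section~\ref{sec::proof} completes the induction and proves Corollary~\ref{cor::hitting} and Proposition~\ref{prop::signs}. Section~\ref{sec::disjoint} proves Theorem~\ref{thm::disjoint} and does not depend on Sections~\ref{sec::landing}--\ref{sec::proof}.

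\section{Preliminaries}\label{sec::pre}
\paragraph{$\SLE_\kappa(\rho)$ processes.}
We write $W_t$ for the driving function and $g_t$ for the Loewner maps. Let $\PP$ be the law of $\SLE_\kappa$ from $w$ to $\infty$, and $\PP^{w\to w'}$ that of $\SLE_\kappa$ from $w$ to $w'$. For real points $x_j$ with weights $\rho_j$, set
\[
\Phi(x)=\prod_{i<j}|x_i-x_j|^{\rho_i\rho_j/(2\kappa)},\qquad \Delta(\rho)=\frac{\rho(\rho+4-\kappa)}{4\kappa}.
\]
The starting point and the tip always carry weight $2$. Thus $f=\Phi$ when the $y_j$ have weight $2$ and the $u_\ell$ have weight $-4$. We have $\Delta(2)=h$, $\Delta(-4)=1$, and
\begin{equation}\label{eqn::degree}
\sum_j\Delta(\rho_j)+\sum_{i<j}\frac{\rho_i\rho_j}{2\kappa}=\Delta\Big(\sum_j\rho_j\Big).
\end{equation}
We use three known facts.
\begin{itemize}
\item Until a force point is swallowed, $\SLE_\kappa(\rho)$ is $\PP$ weighted by the local martingale
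\begin{equation}\label{eqn::mart}
M_t=\prod_jg_t'(x_j)^{\Delta(\rho_j)}\times\Phi(W_t,g_t(x)).
\end{equation}
Moreover, $\PP^{w\to w'}$ is $\SLE_\kappa(\kappa-6)$ with force point $w'$ until $w'$ is swallowed \cite{SW}.
\item $\SLE_\kappa(\rho)$ is a continuous curve up to and including its continuation threshold, the first time at which the weights colliding with $W_t$ from one side sum to at most $-2$. It tends to $\infty$ if this time is infinite \cite[Theorem~1.3]{MS}.
\item With one force point $x$, the curve never swallows $x$ if $\rho\ge\kappa/2-2$, and it swallows $x$ by hitting $x$ itself if $\rho\le\kappa/2-4$. For $w<w'<v$, the law $\PP^{w',v}$ of $\SLE_\kappa(2,-4)$ with force points $(w',v)$ first hits $[w',\infty)$ at $v$ \cite[Lemma~15]{Dub09}.
\end{itemize}
Since $\int_{w'}^\infty f(w,w';v)\,\ud v=C_\kappa(w'-w)^{-2h}$, integrating \eqref{eqn::mart} over $v$ gives
\begin{equation}\label{eqn::onecurve}
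(w'-w)^{-2h}\,\PP^{w\to w'}=C_\kappa^{-1}\int_{w'}^\infty f(w,w';v)\,\PP^{w',v}\,\ud v
\end{equation}
for curves stopped upon hitting $[w',\infty)$; see \cite[proof of Lemma~3.5]{FLW}.

\paragraph{Convergence of the integrals.}
From $|u-u'|\le(1+|u|)(1+|u'|)$ we get, for fixed $y$,
\begin{equation}\label{eqn::bound}
f(y;u)\le\mathrm{const}\times\prod_\ell\Big((1+|u_\ell|)^{2a(K-1)}\prod_j|u_\ell-y_j|^{-a}\Big).
\end{equation}
Each factor is locally integrable because $a<1$. It is $O(|u_\ell|^{-2a})$ at infinity because $n\ge2K$, and $2a>1$. So $f$ is integrable over $\R^K$.

\paragraph{Cascade relation.}
We use the following properties from \cite{Wu,Zha24,AHSY,FLPW}. The functions $\PartF_\alpha$ are finite, positive and conformally covariant with exponent $h$ at each marked point. For $n$ odd we normalize $\PartF_\alpha(y)=\lim_{x\to\infty}x^{2h}\PartF_\alpha(y,x)$. We have $\PartF_\alpha=1$ for $n\le1$ and $\PartF_\alpha=(y_2-y_1)^{-2h}$ for $n=2$.

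For any pair of $\alpha$, the measure $\PartF_\alpha\PP_\alpha$ is obtained as follows. Sample the curve of that pair from the one-curve measure $\PartF\PP$, restricted to the event that it separates no other pair. Then, independently in each complementary component, sample from the measure $\PartF_\beta\PP_\beta$ of the induced link pattern $\beta$. Finally, as $y_i,y_{i+1}$ tend to a common point of $(y_{i-1},y_{i+2})$,
\begin{equation}\label{eqn::ASY}
(y_{i+1}-y_i)^{2h}\PartF_\alpha\longrightarrow
\begin{cases}\PartF_{\alpha\setminus\{i,i+1\}}&\text{if }\{i,i+1\}\text{ is a link of }\alpha,\\0&\text{otherwise.}\end{cases}
\end{equation}

We restate the cascade relation at time $\tau$, for $n\ge2$. Let $z=\eta(\tau)$ be the \emph{landing point}. The \emph{pocket} is the component of $\HH\setminus\eta[0,\tau]$ whose boundary contains the marked points between $w$ and $z$. Let $\xi$ map it conformally onto $\HH$ with $\xi(z)=\infty$. If the seed is not the root, denote its link by $\ell_0$ and the other endpoint of $\ell_0$ by $w'$. Consider two events.
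\begin{itemize}
\item[$\LA$:] The marked points between $w$ and $z$ form a union of links.
\item[$\LB$:] We have $z>w'$, and the marked points between $w$ and $z$ consist of $w'$ and a union of links.
\end{itemize}
Let $\alpha^\inn$ be the pattern induced on the $\xi$-images of these points; on $\LB$ its root is $\xi(w')$. Let $\alpha^\out$ be the pattern induced on the $g_\tau$-images of the other points. Here the seed is replaced by $W_\tau$ on $\LA$ and is deleted on $\LB$. Put $J^\inn=\prod\xi'(y_j)^h$ over the points in the pocket, and $J^\out=\prod g_\tau'(y_j)^h$ over the remaining $y_j\ne w$.

\begin{lemma}\label{lem::cascade}
Under $\PP_\alpha$, one of $\LA,\LB$ occurs almost surely. Under $\PartF_\alpha\PP_\alpha$, the distribution of $\eta[0,\tau]$ is
\[
\mathbf 1_\LA\,J^\inn J^\out\PartF_{\alpha^\inn}\PartF_{\alpha^\out}\,\PP\;+\;
\mathbf 1_\LB\,\xi'(w')^{-h}J^\inn J^\out\PartF_{\alpha^\inn}\PartF_{\alpha^\out}\,(w'-w)^{-2h}\PP^{w\to w'}.
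\]
Given $\eta[0,\tau]$, the images under $\xi$ and $g_\tau$ of the remaining curves, including the rest of $\eta$, are independent with laws $\PP_{\alpha^\inn}$ and $\PP_{\alpha^\out}$.
\end{lemma}
\begin{proof}
Chordal SLE almost surely misses the marked points other than its endpoints, and outside $\LA\cup\LB$ it separates a pair. Apply the cascade relation to $\eta$ and the Markov property of chordal SLE at $\tau$. In the domain where $\eta$ continues, apply the cascade relation again. This yields the global SLE measure of that domain, divided by the one-curve partition function between the tip and the target. The divisor is $1$ if the seed is the root, and $\xi'(w')^h$ on $\LB$. On $\LA$ with target $w'$ it is $g_\tau'(w')^h(g_\tau(w')-W_\tau)^{-2h}$, which cancels the density of $(w'-w)^{-2h}\PP^{w\to w'}$ with respect to $\PP$.
\end{proof}

\section{The landing point of $\SLE_\kappa(\rho)$}\label{sec::landing}
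Let $\PP^x$ be the law of an $\SLE_\kappa(\rho)$ from $w$ whose force points $x_j$ have weights in $\{2,-4\}$. For $t\in\R$, let $\sigma(t)$ be the total weight strictly between $w$ and $t$. We assume that
\begin{itemize}
\item $\sigma\ge0$ on the left of $w$, and $\sigma\ge-2$ on the right of $w$;
\item there are force points on the right, the nearest one has weight $2$, and their total weight is at most $0$.
\end{itemize}
Let $x_-<w<x_+$ be the nearest force points, with $x_-=-\infty$ if there is none on the left. Let $\tau$ be the hitting time of $(-\infty,x_-]\cup[x_+,\infty)$, and define $z$ and $\xi$ as before. Let $x^\inn$ be the force points strictly between $w$ and $z$, and $x^\out$ the remaining ones other than $z$. Set
\[
M^\inn=\prod_{x_j\in x^\inn}\xi'(x_j)^{\Delta(\rho_j)}\times\Phi(\xi(x^\inn)),\qquad
I^\out=\prod_{x_j\in x^\out}g_\tau'(x_j)^{\Delta(\rho_j)}.
\]

\begin{lemma}\label{lem::landing}
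Under $\PP^x$, almost surely $\tau<\infty$ and one of the following holds.
\begin{itemize}
\item[\rm(I)] The point $z$ is not a force point, and $\sigma(z)=0$.
\item[\rm(II)] The point $z$ is a force point $v>w$ of weight $-4$, and $\sigma(v)=2$.
\end{itemize}
As measures on $\eta[0,\tau]$, we have
\begin{align}
\Phi(w,x)\,\PP^x&=M^\inn\,I^\out\,\Phi(W_\tau,g_\tau(x^\out))\;\PP&&\text{on {\rm(I)}},\label{eqn::I}\\
\Phi(w,x)\,\PP^x&=\xi'(w')^{-h}M^\inn\,I^\out\,\Phi(g_\tau(x^\out))\;f(w,w';v)\,\PP^{w',v}&&\text{on {\rm(II)} with }z=v,\label{eqn::II}
\end{align}
where $w'$ is any force point of weight $2$ in $(w,v)$.
\end{lemma}
\begin{proof}
\emph{Step 1: comparison.} Let $\rho'$ be another system of real weights on the same points, with local martingale $M'$. Let $S\subset(-\infty,x_-]\cup[x_+,\infty)$ be a finite union of disjoint closed intervals and half-lines. Suppose that $S$ contains every force point, except possibly one at which $\rho$ and $\rho'$ agree. Suppose also that $\rho$ and $\rho'$ have the same total on each bounded component of $S$. Let $T$ be the minimum of $\tau$, the first time $\eta$ comes within $\eps$ of $S$, and, if $S$ is unbounded, the exit time of the disc of radius $1/\eps$. We claim that $M/M'$ is bounded above and below on $[0,T)$.

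By reflection, $g_t$ is univalent in the $\eps$-neighbourhood of $S$. Take a bounded component of $S$. By Koebe's theorems, the derivatives at its force points and the differences of their images are all comparable to one number $\delta_t$. The distances from these images to $W_t$, or to the image of a given force point outside the component, are comparable to each other. By \eqref{eqn::degree}, the power of $\delta_t$ in $M$ depends only on the total weight of the component, and so do the powers of these distances. Hence they cancel in $M/M'$ up to bounded factors. For a force point in a half-line of $S$, all the factors involving it are bounded above and below. This proves the claim.

By Girsanov's theorem, the two laws are equivalent up to time $T$, with density $\lim_{t\uparrow T}(M_t/M'_t)/(M_0/M'_0)$. We apply this on events where the continuous curve $\eta[0,\tau]$ stays at positive distance from $S$, and let $\eps\to0$.

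\emph{Step 2: the possible landings.} On $\{\tau=\infty\}$ the curve tends to $\infty$, so it stays at positive distance from the convex hull of the force points on each side. Compare with the process in which the total weight of each side sits at $x_\pm$. For that process, $X=g_t(x_+)-W_t$ has drift at most $2/X$. It is dominated by a multiple of a Bessel process of dimension $1+4/\kappa<2$, so $\tau<\infty$.

Suppose $z>w$; the other side is treated in the same way. Let $S$ consist of the convex hull of $x^\inn$ and of half-lines starting at the nearest points of $x^\out$. If $z=x_+$, compare with $\SLE_\kappa(2)$, which never swallows $x_+$. If $z$ is not a force point, compare with $\SLE_\kappa(\sigma(z))$ with force point $x_+$. It can land beyond $x_+$ only if $\kappa/2-4<\sigma(z)<\kappa/2-2$, and this forces the even integer $\sigma(z)$ to be $0$.

If $z=v>x_+$ is a force point of weight $\rho$, compare with $\SLE_\kappa(\sigma,\rho)$ with force points $(x_+,v)$, where $\sigma=\sigma(v)$. We use a standard time change (cf.\ \cite{Law}). Put
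\[
X_1=g_t(x_+)-W_t,\quad X_2=g_t(v)-W_t,\quad Q=\frac{X_1}{X_2},\quad \Upsilon=\frac{X_2-X_1}{g_t'(v)},\quad \theta=\frac12\log\frac{\Upsilon_0}{\Upsilon_t}.
\]
Then $\ud\theta=(1-Q)Q^{-1}X_2^{-2}\,\ud t$, and It\^o's formula gives
\[
\ud Q=\sqrt{\kappa Q(1-Q)}\,\ud B_\theta+\big((2+\sigma)(1-Q)-(\kappa-4-\sigma-\rho)Q\big)\,\ud\theta .
\]
By Koebe's theorem, $\Upsilon_t\le\operatorname{dist}(v,\eta[0,t])$. So landing at $v$ requires this Jacobi diffusion to stay in $(0,1)$ for all $\theta\ge0$. By Feller's test, that has positive probability only if both $2+\sigma$ and $\kappa-4-\sigma-\rho$ are at least $\kappa/2$. Then $\sigma\ge2$ and $\sigma+\rho\le-2$, so $(\sigma,\rho)=(2,-4)$. On the left of $w$ this case cannot occur, since the partial sums there are nonnegative.

\emph{Step 3: the densities.} Keep the same $S$, and compare with $\PP$ in case (I) and with $\PP^{w',v}$ in case (II). Fix $x_*\in x^\inn$ and let $\xi_t=(g_t-g_t(x_*))/g_t'(x_*)$. As $t\uparrow\tau$, arbitrarily short crosscuts near $z$ separate $x^\inn$ from the tip, from $z$ and from $\infty$. By Carath\'eodory convergence, $\xi_t$ converges near the convex hull of $x^\inn$ to a choice of $\xi$. The $\xi_t$-images of the tip, of $z$ and of $x^\out$ tend to infinity. Consequently, the distances from the points of $g_t(x^\inn)$ to any one of $W_t$, $g_t(z)$ or the points of $g_t(x^\out)$ have ratios tending to $1$.

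In case (I), $x^\inn$ has total weight $0$, so the product of its interactions with the other points tends to $1$. By \eqref{eqn::degree}, the factors of $M_t$ internal to $x^\inn$ do not change when $g_t$ is replaced by $\xi_t$, so they converge to $M^\inn$. The remaining factors converge by continuity. This gives \eqref{eqn::I}.

In case (II), $x^\inn$ has total weight $2$. Its interactions with the tip and with $v$ cancel in the limit against those of $w'$ in $M'$. Its internal factors divided by $g_t'(w')^h$ converge to $\xi'(w')^{-h}M^\inn$, again by \eqref{eqn::degree}. The tip, $x^\inn$ and $v$ have total weight $0$ and their images all tend to $W_\tau$. So the product of their interactions with $x^\out$ tends to $1$. This gives \eqref{eqn::II}.
\end{proof}

\section{A cancellation identity}\label{sec::cancel}
Let $\beta$ be a link pattern on $x_0<x_1<\dots<x_{2k-1}$ in which $x_0$ is linked to $x_{2k-1}$, and regard all its links as right links. Fix finitely many \emph{external} points in $(x_{2k-1},\infty)$ with weights in $\{2,-4\}$. Let $H(t)$ be half the total weight of the external points smaller than $t$, and assume $H(+\infty)\ge1$. For $v\in\R^k$, let $\Phi(v)$ be the function $\Phi$ of the following points: $x_1,\dots,x_{2k-1}$ with weight $2$, the coordinates of $v$ with weight $-4$, and the external points. The point $x_0$ is \emph{omitted}.

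\begin{lemma}\label{lem::cancel}
We have $\displaystyle\int_{D_\beta}\prod_{\ell\in\beta}\big[m_\ell(v)+H(v_\ell)\big]\,\Phi(v)\,\ud v=0$.
\end{lemma}

The operators in the proof are adapted from the action of $U_q(\mathfrak{sl}_2)$ on the dual canonical basis \cite{FKh}. The link between this algebra and screening integrals is used for multiple SLE in \cite{KP}. We check directly everything we need.

\begin{proof}
As in \eqref{eqn::bound}, $\Phi$ is bounded by a product of locally integrable functions of one variable, each $O(|v_\ell|^{-2a})$ at infinity. The integral therefore converges and is continuous in $a\in(1/2,1)$. We may thus assume that $a$ is irrational, so that $[p]\ne0$ for all $p\ge1$.

A \emph{diagram} is a non-crossing partial pairing of $\{1,\dots,j\}$, for some $j\ge0$, with no unpaired point under a pair. In addition, its unpaired points are divided into \emph{down} points $d_1<\dots<d_p$, followed by \emph{up} points $e_m<\dots<e_1$. On linear combinations of diagrams, let $Y$ append a new up point on the right, and for $H\in\mathbb Z$ let
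\begin{align*}
T_H&=\sum_{i=1}^{m-1}[i+H]\,(\text{pair }e_{i+1}\text{ with }e_i)+[m+H]\,(\text{turn }e_m\text{ down}),\\
E&=\sum_{i=1}^{p-1}[i]\,(\text{pair }d_i\text{ with }d_{i+1})+[p]\,(\text{turn }d_p\text{ up}).
\end{align*}
Here $T_H=0$ if $m=0$, and $E=0$ if $p=0$. Clearly $EY=YE$. We claim that
\begin{equation}\label{eqn::comm}
ET_H-T_HE=[m-p+H]\,\mathrm{Id}\qquad\text{on diagrams with }m\ge1\text{ or }H=0.
\end{equation}
Let $m\ge1$. The terms in which the two operators act on different points agree in the two products. The diagram in which $d_p$ is paired with $e_m$ appears in both with coefficient $[p][m+H]$. What remains is the original diagram, with coefficient $[m+H][p+1]-[p][m+1+H]=[m-p+H]$. If $m=H=0$, then $ET_0=0$ and $T_0E=[p]\,\mathrm{Id}$. This proves \eqref{eqn::comm}.

For $v_1<\dots<v_k$, define $V(v)$ as follows. Start with the empty diagram and read the real line from left to right. Apply $Y$ at each of $x_1,\dots,x_{2k-1}$ and $T_{H(v_i)}$ at each $v_i$. Let $\beta^\circ$ be the diagram made of the inner links of $\beta$ and the down point $2k-1$. A history leading to $\beta^\circ$ assigns one $v_i$ to each link of $\beta$, the outer link getting the step that turns $2k-1$ down. The assignments that occur are exactly those in $D_\beta$, and the step assigned to $\ell$ has coefficient $[m_\ell+H(v_\ell)]$. So the integral in the lemma is the coefficient of $\beta^\circ$ in
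\[
\Psi=\int_{v_1<\dots<v_k}V(v)\,\Phi(v)\,\ud v.
\]
We show that $\Psi=0$.

Just before $v_i$, all diagrams have $m-p=\#\{1\le j\le 2k-1:x_j<v_i\}-2(i-1)$. If $H(v_i)\ne0$, then $v_i>x_{2k-1}$, and so $m-p\ge1$. Thus \eqref{eqn::comm} always applies. Commuting $E$ through to the empty diagram, we obtain
\[
EV(v)=\sum_{i=1}^k[\mathrm{ht}(v_i)]\,V(v_1,\dots,v_{i-1},v_{i+1},\dots,v_k),
\]
where $\mathrm{ht}(v_i)$ is half the total weight of all points of $\Phi$ to the left of $v_i$. Hence
\[
E\Psi=\int_{v_1<\dots<v_{k-1}}V(v_1,\dots,v_{k-1})\Big(\int_\R[\mathrm{ht}(t)]\,\Phi(v_1,\dots,v_{k-1},t)\,\ud t\Big)\ud v_1\cdots\ud v_{k-1}.
\]
The argument of $(t-x)^{-a}$, for $t\in\overline\HH$, increases by $\pi a$ as real $t$ passes $x$, and that of $(t-x)^{2a}$ decreases by $2\pi a$. So $e^{i\pi a\,\mathrm{ht}(t)}\Phi(v_1,\dots,v_{k-1},t)$ is the boundary value of a holomorphic function of $t\in\HH$. It has integrable singularities and is $O(|t|^{-2a})$ at infinity. By Cauchy's theorem its integral over $\R$ vanishes. Taking imaginary parts gives $E\Psi=0$.

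Every diagram in $\Psi$ has $m-p=-1$, so $p\ge1$. Suppose $\Psi\neq0$, and consider its diagrams with the fewest pairs. Turning $d_p$ up maps them to distinct diagrams, with coefficients $[p]\ne0$. All other terms of $E\Psi$ have more pairs. This contradicts $E\Psi=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm::main} and its consequences}\label{sec::proof}
\subsection{Proof of Theorem~\ref{thm::main}}
Absolute convergence follows from \eqref{eqn::bound}, and it justifies the uses of Fubini's theorem below. We argue by induction on $n$, the cases $n\le1$ being trivial. With $F=1$, the identity \eqref{eqn::main} makes sense even if there is no seed, and it is invariant under reflection. Moving the cut across the root changes neither $D_\alpha$, $c_\alpha$ nor the exposed links. So, after a reflection if necessary, we may assume that there is a seed and that it is not $y_n$.

Let $u\in D_\alpha$. No variable lies between $y_{i_0-1}$ and $y_{i_0+1}$. For $t>w$, the number of points open at $t$ is $1+\sigma(t)/2$. To the left of the cut, it is $\sigma(t)/2$. The total weight on the right of $w$ is $0$ or $-2$. Hence Lemma~\ref{lem::landing} applies to $\PP^u$. In case (I) on the right, exactly one point is open at $z$; on the left, none is. In case (II), $z$ is the variable of a link, and its two endpoints are the only points open at $z$.

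Call the landing \emph{spurious} if the seed belongs to a link $\ell_0$ and $z>u_{\ell_0}$.

\emph{Step 1: spurious landings contribute zero to the right-hand side of \eqref{eqn::main}.}
Let $\beta$ consist of $\ell_0$ and the links nested inside it. A landing is spurious exactly when all variables of $\beta$ are smaller than $z$. Then no point of $\beta$ is open at $z$, so the conditions for (I) and (II) involve only $z$ and the other variables. Use \eqref{eqn::I}, or \eqref{eqn::II} with $w'$ the right endpoint of $\ell_0$. In both cases the reference measure does not depend on the variables of $\beta$. Fix the curve and the other variables, and integrate over the variables of $\beta$.

The numbers $m_\ell$ with $\ell\notin\beta$ do not depend on these variables. Neither does $r(u)$. Indeed, only $r_{\ell_0}$ could, and only if $\ell_0$ is exposed. In that case the root is not to the right of $\ell_0$. So a point open at $z$ belongs to a link to the right of $\ell_0$, whose variable is at least $z>u_{\ell_0}$.

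It remains to integrate $\prod_{\ell\in\beta}[m_\ell(u)]\,M^\inn$. Change variables by $\xi$. Since $\Delta(-4)=1$, the Jacobian is the product of the factors $\xi'(u_\ell)$, $\ell\in\beta$, in $M^\inn$. We obtain a multiple of the integral in Lemma~\ref{lem::cancel}. The omitted point $x_0$ is the seed, which is not in the pocket. The external points are the images of the other marked points and variables in the pocket. The function $H$ counts the open points outside $\beta$, and $H(+\infty)$ is $1$ in case (I) and $2$ in case (II). So the integral vanishes.

\emph{Step 2: the other landings factorize.}
If the landing is on the right and is not spurious, the seed is open at $z$. So in case (I), on either side, the event $\LA$ occurs, and the variables between $w$ and $z$ are exactly those of $\alpha^\inn$. In case (II) we have $z=u_{\ell_0}$ and $m_{\ell_0}=1$, the event $\LB$ occurs, and the variables strictly between $w$ and $z$ are again those of $\alpha^\inn$.

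Make all links of $\alpha^\inn$ right links if $z>w$, and left links if $z<w$. Let $\alpha^\out$ inherit the cut of $\alpha$. Fix a curve in $\LA$ or $\LB$, and on $\LB$ fix $u_{\ell_0}=z$. The maps $\xi$ and $g_\tau$ identify the set of $u$ just described with $D_{\alpha^\inn}\times D_{\alpha^\out}$. Moreover,
\[
c_\alpha(u)=c_{\alpha^\inn}(u^\inn)\,c_{\alpha^\out}(u^\out),
\]
because $m_\ell$ counts only marked points between $\ell$ and its variable. On $\LB$, the point $w'$ is open at every variable in $(w',z)$, as the root of $\alpha^\inn$ should be.

Next we compare the hitting points with the variables. Let $\ell$ be exposed on the right. If $z<y_n$, neither $\eta[0,\tau]$ nor the pocket reaches $(y_n,\infty)$. Then
\[
R_\ell=g_\tau^{-1}(R^\out_{\ell'}),\qquad r_\ell=g_\tau^{-1}(r^\out_{\ell'}),
\]
where $\ell'$ is the first exposed link of $\alpha^\out$ that equals $\ell$ or lies to its right. If $z>y_n$, then $R_\ell=\xi^{-1}(R^\inn_\ell)$ and $r_\ell=\xi^{-1}(r^\inn_\ell)$, except that $R_{\ell_0}=r_{\ell_0}=z$ on $\LB$. Links exposed on the left are treated in the same way. So there is one function $G_\eta$, determined by $G$ and $\eta[0,\tau]$, with
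\[
G(R)=G_\eta(R^\inn,R^\out),\qquad G(r(u))=G_\eta(r^\inn,r^\out).
\]

\emph{Step 3: conclusion.}
Let $K^\inn$ and $K^\out$ be the numbers of links of the two patterns, and write $f^\inn,f^\out$ for their functions \eqref{eqn::cf}. Set
\[
\Theta=C_\kappa^{-K^\inn-K^\out}\iint_{D_{\alpha^\inn}\times D_{\alpha^\out}}c_{\alpha^\inn}f^\inn\,c_{\alpha^\out}f^\out\,G_\eta(r^\inn,r^\out)\,\ud u^\inn\,\ud u^\out.
\]
We have $K=K^\inn+K^\out$ on $\LA$, and $K=K^\inn+K^\out+1$ on $\LB$. By Steps 1 and 2, together with \eqref{eqn::I} and \eqref{eqn::II}, the right-hand side of \eqref{eqn::main} equals
\[
\E\big[\mathbf 1_\LA F J^\inn J^\out\Theta\big]+C_\kappa^{-1}\int_{w'}^\infty f(w,w';v)\,\E^{w',v}\big[\mathbf 1_\LB F\,\xi'(w')^{-h}J^\inn J^\out\Theta\big]\,\ud v .
\]
The second term is absent if the seed is the root. Otherwise, by \eqref{eqn::onecurve}, it equals
\[
(w'-w)^{-2h}\,\E^{w\to w'}\big[\mathbf 1_\LB F\,\xi'(w')^{-h}J^\inn J^\out\Theta\big].
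\]
Both patterns have fewer than $n$ marked points, so the induction hypothesis gives
\[
\Theta=\PartF_{\alpha^\inn}\PartF_{\alpha^\out}\,\big(\E_{\alpha^\inn}\otimes\E_{\alpha^\out}\big)\big[G_\eta(R^\inn,R^\out)\big].
\]
By Lemma~\ref{lem::cascade}, the sum of the two terms is the left-hand side of \eqref{eqn::main}.

Finally, let the seed be the root. Then all partial sums are nonnegative, $\PP^u$ is defined for all time, and only case (I) occurs. The weights swallowed at $\tau$ sum to zero. So the image under $g_\tau$ of the rest of $\eta$ has law $\PP^{u^\out}$, and the seed of $\alpha^\out$ is its root. The same computation, using the whole-curve statement for $\alpha^\out$ as the induction hypothesis, proves the whole-curve statement for $\alpha$. \qed

\subsection{Proof of Corollary~\ref{cor::hitting} and Proposition~\ref{prop::signs}}
\begin{proof}[Proof of Corollary~\ref{cor::hitting}]
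In the first item, $U=R_{\ell_*}$ and $r_{\ell_*}(u)=u_{\ell_*}$, which gives the density. Given $U=v$, the law of $\eta$ is the integral of $C_\kappa^{-K}c_\alpha f\,\PP^u/\varrho(y;v)$ over the other variables. Integrate \eqref{eqn::mart} over those variables and change variables by $g_t$. The resulting density with respect to $\PP$, before $\tau$, is proportional to $g_t'(v)\prod_{j\ne i_0}g_t'(y_j)^h\,\varrho(g_t(y);g_t(v))$, with $W_t$ in place of $g_t(w)$. This is the assertion.

In the second item all links are exposed, and the event says that the $R_\ell$ are distinct. The $r_\ell(u)$ are distinct exactly when all variables lie on the unbounded arcs in the stated order. For such $u$ we have $r(u)=u$ and $c_\alpha(u)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::signs}]
If each side has at most one link, place the cut next to the root. Then $c_\alpha=1$, and Corollary~\ref{cor::PPF} gives the required formula.

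Conversely, suppose that $c$ exists and that there are $k\ge2$ links on, say, the right of the root. Renumber the points on that side as $y_1,\dots,y_{2k}$. Encode the relative order by a word $\omega$ in the letters $y_i$ and $u$. Then $\PartF_\alpha$ is a nonnegative combination of the integrals $I_\omega$ of $f$ over the corresponding regions. Call $\omega$ \emph{present} if its coefficient is positive.

Suppose that $\omega$ contains $y_iy_{i+1}u$ or $y_iu\,y_{i+1}$ as consecutive letters. Let $y_i,y_{i+1}\to\zeta$ and $\eps=y_{i+1}-y_i$. Substitute $u=y_i+\eps t$ in that variable and apply Fatou's lemma. Since $a/2+1-2a=-2h$, we get
\begin{equation}\label{eqn::fatou}
\liminf\eps^{2h}I_\omega\ge\mathrm{const}\times I_{\omega'}^\zeta>0.
\end{equation}
Here $\omega'$ is $\omega$ with the three letters erased, and the superscript means that the other variables stay on their own side of $\zeta$. By \eqref{eqn::ASY}, if such a word is present then $\{i,i+1\}$ is a link.

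Let $\{j,j+1\}$ be the first link between neighbours. Then $y_1,\dots,y_j$ are left endpoints, and $y_{j+2}$ exists because $k\ge2$. If $\omega$ has no variable between the root and $y_{j+2}$, then $I_\omega=O(\eps^{a/2})=o(\eps^{-2h})$ as $y_j,y_{j+1}$ merge. So by \eqref{eqn::ASY}, some present word $\omega$ has a variable there.

By the condition on partial sums, the first such variable follows two letters $y_{g-1}y_g$ with $2\le g\le j+1$. These must form a link, so $g=j+1$. Since $\{j+1,j+2\}$ is not a link, the next letter is again $u$. The condition on partial sums then forces $j\ge3$.

Merge $y_j$ and $y_{j+1}$ in \eqref{eqn::fatou}, and let $\zeta\downarrow y_{j-1}$. This gives $\PartF_{\alpha\setminus\{j,j+1\}}\ge\mathrm{const}\times I_{\omega'}$, where $\omega'$ contains $y_{j-2}y_{j-1}u$. By \eqref{eqn::fatou} and \eqref{eqn::ASY} again, $\{j-2,j-1\}$ is a link. This is a contradiction, as both points are left endpoints.
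\end{proof}

\section{Proof of Theorem~\ref{thm::disjoint}}\label{sec::disjoint}
Let $\gamma_1$ go from $0$ to $\infty$ and $\gamma_2$ from $s$ to $1$. Let $\mathcal D$ be the event that they are disjoint. Let $b_1$ be the rightmost point of $\gamma_1$ in $(0,s)$, and $b_2$ the leftmost point of $\gamma_2$ in $(0,s)$. Put $\lambda=2-2a$. We use three results of \cite{FLW}: Proposition~1.4, Corollary~4.4 with its proof, and the proof of Lemma~4.5. For $x\in(0,1)$ they state, respectively, that
\begin{gather}
p_\kappa(s)\le\mathrm{const}\times s^\lambda\quad\text{for small }s,\label{eqn::apriori}\\
\lim_{s\to0}s^{-\lambda}\,\PP[\mathcal D,\ b_1<xs<b_2]=A'\,(x(1-x))^{1-a},\label{eqn::sep}\\
\PP[\mathcal D,\ b_1<xs<b_2]\ge((1-x)(1-xs))^{1-a}\,\PP[\mathcal D,\ b_1<xs].\label{eqn::ratio}
\end{gather}
In this section $\PP$ denotes the law of $(\gamma_1,\gamma_2)$. After the substitution $v_i=1/t_i$, the constant obtained there is a Selberg integral:
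\[
A'=\frac{\Gamma(2a)}{C_\kappa\Gamma(3a-1)\Gamma(1-a)}\iint_{0<t_1<t_2<1}(t_2-t_1)^{2a}\prod_{i=1}^2(t_i(1-t_i))^{-a}\,\ud t_1\ud t_2
=\frac{(2a-1)\Gamma(2a)}{\Gamma(2-a)\Gamma(3a-1)}.
\]

Let $q_s(x)=\PP[\mathcal D,\ b_2>xs]$. The anticonformal map $z\mapsto(s-\bar z)/(1-\bar z)$ exchanges the two curves. It turns \eqref{eqn::ratio} into $\PP[\mathcal D,\ b_1<xs<b_2]\ge(x(1-s)^2)^{1-a}q_s(x)$. Together with \eqref{eqn::sep}, this gives
\begin{equation}\label{eqn::sandwich}
A'(x(1-x))^{1-a}\le\liminf_{s\to0}s^{-\lambda}q_s(x)\le\limsup_{s\to0}s^{-\lambda}q_s(x)\le A'(1-x)^{1-a}.
\end{equation}
These bounds nearly agree when $x$ is close to $1$. We reach that regime by growing $\gamma_1$.

\emph{Step 1: growing $\gamma_1$.} Rescale so that the marked points are $0,1,1/s,\infty$. Let $T$ be the exit time of $\gamma_1$ from the disc of radius $\mathsf R>1$ about $0$. By \cite[Theorem~1.2]{FLW}, $\gamma_1$ is a mixture of $\SLE_\kappa(2,2,-4)$ processes whose last two force points lie in $[1/s,\infty)$. By \eqref{eqn::mart}, the density of $\gamma_1[0,T]$ with respect to $\SLE_\kappa(2)$ with force point $1$ tends to $1$ uniformly as $s\to0$. Write $\E^*$ for expectation under the latter process.

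Let $O_t$ be the image under $g_t$ of the right side of the rightmost real point of $\gamma_1[0,t]$. Set
\[
X_t=g_t(1)-W_t,\qquad x_t=(O_t-W_t)/X_t .
\]
The point $1$ is not swallowed and the tip at time $T$ is not in $[0,1]$, so $x_T\in(0,1)$. By the domain Markov property, $\PP[\mathcal D\mid\gamma_1[0,T]]=q_{s_T}(x_T)$, where
\[
s_T=\frac{X_T}{g_T(1/s)-W_T}=sX_T(1+o(1))
\]
uniformly as $s\to0$. The variable $X_T$ is bounded for fixed $\mathsf R$, and $q_s\le p_\kappa(s)$. So \eqref{eqn::apriori} allows us to use Fatou's lemma in both directions, and \eqref{eqn::sandwich} gives
\begin{equation}\label{eqn::sandwich2}
A'\,\E^*\big[X_T^\lambda(x_T(1-x_T))^{1-a}\big]\le\liminf_{s\to0}\frac{p_\kappa(s)}{s^\lambda}\le\limsup_{s\to0}\frac{p_\kappa(s)}{s^\lambda}\le A'\,\E^*\big[X_T^\lambda(1-x_T)^{1-a}\big].
\end{equation}

\emph{Step 2: a martingale.} Under $\SLE_\kappa(2)$ we have $\ud O_t=2\,\ud t/(O_t-W_t)$, and hence
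\[
\ud X=-\sqrt\kappa\,\ud B+\frac4X\,\ud t,\qquad
\ud x=(1-x)\Big(-\frac{\sqrt\kappa}{X}\,\ud B+\Big(\frac2x+4-\kappa\Big)\frac{\ud t}{X^2}\Big).
\]
By It\^o's formula, $N_t=X_t^\lambda(1-x_t)^{1-a}\varphi(x_t)$ is a local martingale if $\varphi\in C^2[0,1)$ solves
\[
x(1-x)\varphi''+a\varphi'-a(1-a)\varphi=0 .
\]
Take $\varphi(x)={}_2F_1(a-1,-a;a;x)$. Since $a-(a-1)+a>1$, it belongs to $C^1[0,1]$, and Gauss's formula gives $\varphi(1)=\Gamma(a)\Gamma(1+a)/\Gamma(2a)$. The process $N$ is bounded on $[0,T]$, so $\E^*[N_T]=N_0=1$.

Each of the two integrands in \eqref{eqn::sandwich2} differs from $N_T/\varphi(1)$ by at most a constant times $X_T^\lambda(1-x_T)^{2-a}$. The quantity $(1-x_t)X_t=g_t(1)-O_t$ decreases from $1$. Therefore
\[
X_T^\lambda(1-x_T)^{2-a}\le(1-x_T)^a\le\min(1,X_T^{-a}).
\]
Now $X/\sqrt\kappa$ is a Bessel process of dimension $1+8/\kappa>2$, so $X_T\to\infty$ as $\mathsf R\to\infty$. Both sides of \eqref{eqn::sandwich2} thus tend to $A'/\varphi(1)=A_\kappa$. This proves the first assertion.

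\emph{Step 3: the FK-Ising model.} By \cite[Section~5.2]{FLW}, $p^{(2)}_{\mathrm{FK}}$ is the product of $p_{16/3}(s)$ and the limiting probability of one open crossing. By the formula of Chelkak and Smirnov \cite{CS}, in the form \cite[Eq.~(1.7)]{FLW}, the latter is asymptotic to $\sqrt s/2$.\footnote{It equals $(1-\sqrt{1-s})/\sqrt s$. The closed form displayed in \cite[Section~5.1]{FLW} is the one for two arcs that are wired together. For that boundary condition our constant doubles.} Since $A_{16/3}=4/(3\pi)$, we obtain
\[
p^{(2)}_{\mathrm{FK}}(L)\sim\frac{2}{3\pi}\,s\sim\frac{32}{3\pi}\,e^{-L}.\tag*{\qed}
\]

\end{document}
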